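\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{ques}[thrm]{Question}

\newcommand{\Eff}{\overline{\mathrm{Eff}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Contracted Surface Classes on Fiber Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi: X \to Y$ be a fiber bundle of smooth complex projective varieties with connected reductive structure group and fiber $Z$. Assume that $H^{1}(Y) \otimes H^{3}(Z)$ contains no non-zero Hodge class. We prove that a pseudo-effective surface class killed by $\pi_{*}$ is a limit of effective cycles contracted by $\pi$, as predicted by Debarre, Jiang, and Voisin.
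\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a question of Debarre, Jiang, and Voisin:

\begin{ques} \label{mainquestion}
Let $\pi: X \to Y$ be a morphism of complex projective varieties and let $\alpha \in N_{k}(X)$ be a pseudo-effective class with $\pi_{*}\alpha = 0$. Is $\alpha$ a limit of classes of effective $\RR$-cycles whose components are contracted by $\pi$?
\end{ques}

The Strong Conjecture of \cite{djv13}, in the numerical form of \cite{fl16}, predicts a positive answer. It is proved for curves and divisors in \cite{djv13}, and for fourfolds with a morphism of relative dimension one in \cite{fl16}. In higher relative dimension even the simplest morphisms cause trouble. \cite[Section 3]{fl16} singles out projective bundles and products of two surfaces, and settles the latter when one factor has trivial Chow group of zero-cycles and one of the two cones of curves is simplicial.

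We answer Question \ref{mainquestion} for surface classes on a large class of fiber bundles, in every relative dimension. Nothing is assumed about the cones of cycles or the Kodaira dimension of the fiber or of the base.

\begin{thrm} \label{mainthrm}
Let $G$ be a connected reductive group acting on a smooth complex projective variety $Z$. Let $P$ be a principal $G$-bundle over a smooth projective variety $Y$, and let $\pi: X = P \times^{G} Z \to Y$ be the associated bundle. Suppose that $H^{1}(Y,\QQ) \otimes H^{3}(Z,\QQ)$ contains no non-zero Hodge class. Then every pseudo-effective $\alpha \in N_{2}(X)$ with $\pi_{*}\alpha = 0$ is a limit of effective cycles contracted by $\pi$.

More precisely, fix a Borel subgroup $B \subset G$. The closed cone of such classes is generated by the surfaces in a fiber and the images of the surfaces $P_{C} \times^{B} \Gamma$, where $\Gamma \subset Z$ is a $B$-stable curve and $P_{C}$ is the $B$-bundle induced on a smooth projective curve $C$ by a map $C \to P/B$.
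\end{thrm}

The hypothesis holds for every $Z$ when $Y$ is regular, and for every $Y$ when $b_{3}(Z)=0$. For instance it covers all bundles of smooth toric or spherical varieties. When $G$ is trivial, the theorem says that the cone is generated by surfaces in $Z$ and products of two curves. There is also an intrinsic version.

\begin{cor} \label{isotrivialcor}
Let $\pi: X \to Y$ be a smooth morphism of smooth complex projective varieties whose fibers are all isomorphic to a variety $Z$. Suppose that $b_{1}(Z) = b_{3}(Z) = 0$ and that $\Aut^{0}(Z)$ is reductive. Then Question \ref{mainquestion} has a positive answer for $k=2$.
\end{cor}

Here the condition on $\Aut^{0}(Z)$ is automatic if $Z$ is not uniruled, since the group is then trivial. For products we can allow some Hodge classes in $H^{1}(Y) \otimes H^{3}(Z)$.

\begin{thrm} \label{albanesethrm}
Let $Y$ and $Z$ be smooth complex projective varieties. If the Albanese image of $Y$ has dimension at most one, then Question \ref{mainquestion} has a positive answer for $k=2$ and the projection $Y \times Z \to Y$.
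\end{thrm}

The contractibility index of \cite{fl16} measures how far a class is contracted. When it is as large as possible, no cohomological assumption is needed.

\begin{thrm} \label{verticalthrm}
Let $\pi: X = P \times^{G} Z \to Y$ be as in Theorem \ref{mainthrm}, with no assumption on Hodge classes, and let $H$ be ample on $Y$. A pseudo-effective $\alpha \in N_{2}(X)$ with $\alpha \cdot \pi^{*}H = 0$ is a limit of effective cycles contained in a fiber.
\end{thrm}

We do not settle Question \ref{mainquestion} for surfaces in general. Our argument does not apply when the fibers vary in moduli, and we do not know whether the assumption on Hodge classes can be dropped from Theorem \ref{mainthrm}.

\subsection{Outline}
We may assume that $\alpha$ is a limit of irreducible surfaces $S_{n}$. These need not be contracted. However, the Hodge Index Theorem shows that all divisors coming from $Y$ become almost proportional on $S_{n}$, just as if $S_{n} \to Y$ factored through a curve.

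We first replace $S_{n}$ by a cover on which $P$ has a reduction to $B$ whose line bundles are still almost proportional, and whose slope is dominant. A small modification then makes the associated torus bundle a pullback from $\PP^{2}$. By dominance, the corresponding bundle over $\PP^{2}$ has a large solvable automorphism group. We use this group to break $S_{n}$ into pieces that can be rebuilt over a curve in $Y$.

Section \ref{prelimsection} collects estimates on surfaces and fixes notation for bundles. Section \ref{borelsection} constructs the reduction to $B$. Section \ref{divisorsection} matches $\alpha$ with a contracted class on products of divisors, and Section \ref{finalsection} deduces the results above.

\section{Preliminaries} \label{prelimsection}

Varieties are irreducible, reduced, and defined over $\CC$. We usually omit pullbacks from the notation.

\subsection{Notation}

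Let $\pi: X \to Y$ be a morphism of smooth projective varieties, and fix ample divisors $A$ on $X$ and $H$ on $Y$. We write $\Eff_{2}(X) \subset N_{2}(X)$ for the closed cone generated by surfaces. Its subsets of bounded $A$-degree are compact, and a class $\alpha \in \Eff_{2}(X)$ satisfies $\pi_{*}\alpha = 0$ if and only if $\alpha \cdot H^{2} = 0$ (see \cite{fl17}). Thus the classes with $\pi_{*}\alpha = 0$ form a face of $\Eff_{2}(X)$, and so do the classes with $\alpha \cdot H = 0$.

\begin{defn}
A \emph{test surface} is a smooth projective surface $S$ with a morphism $f: S \to X$ that is generically finite onto its image. For $u,v \in H^{2}(S,\RR)$ we set
\begin{equation*}
\langle u,v \rangle = \frac{u \cdot v}{A^{2} \cdot S}, \qquad \qquad \{S\} = \frac{f_{*}[S]}{A^{2} \cdot S} \in N_{2}(X).
\end{equation*}
A \emph{cover} of $S$ is a smooth projective surface mapping onto $S$.
\end{defn}

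Passing to a cover changes neither $\langle u,v \rangle$ nor $\{S\}$. On a suitable cover any given effective $\QQ$-divisor becomes integral and any given torsion line bundle becomes trivial (see \cite[Section 4.1.B]{lazarsfeld04}). If $\alpha$ spans an extremal ray of $\Eff_{2}(X)$ and $A^{2} \cdot \alpha = 1$, then $\alpha = \lim \{S_{n}\}$ for a sequence of test surfaces by \cite[Lemma 4.1]{fl16}.

\subsection{Surfaces}

On a test surface $S$ we define
\begin{equation*}
\| u \|^{2} = 2\langle A,u \rangle^{2} - \langle u,u \rangle \qquad \textrm{for } u \in H^{1,1}(S,\RR).
\end{equation*}

\begin{lem} \label{hodgelem}
The function $\| \cdot \|$ is a Euclidean norm and $|\langle u,v \rangle| \leq \|u\| \|v\|$. Furthermore:
\begin{enumerate}
\item If $u$ is nef then $\|u\| \leq \sqrt{2} \langle A,u \rangle$.
\item If $u \in N^{1}(S)$ and $t > \sqrt{2}\|u\|$ then $tA + u$ is big.
\item If $u$ and $h$ are nef, with $a = \langle A,h \rangle$ and $b = \langle A,u \rangle$, then
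\begin{equation*}
\| au - bh \|^{2} + a^{2} \langle u,u \rangle \leq 2ab \langle u,h \rangle.
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
Write $u = xA + u_{0}$ with $\langle A,u_{0} \rangle = 0$. Then $\|u\|^{2} = x^{2} - \langle u_{0},u_{0} \rangle$, and the first sentence is the Hodge Index Theorem. Part (1) holds since $\langle u,u \rangle \geq 0$. In (2) we have $t + x > \|u_{0}\|$, so $tA+u$ has positive square and positive $A$-degree. In (3) the class $au - bh$ is orthogonal to $A$, so its squared norm is $2ab\langle u,h \rangle - a^{2}\langle u,u \rangle - b^{2} \langle h,h \rangle$.
\end{proof}

On a fibered surface, a nef class that is trivial on the fibers is a multiple of the fiber class (\cite[Lemma 2.4]{lehmann15}, following Peternell). We need a version that allows a small error.

\begin{cor} \label{descentcor}
Let $Y'$ be a smooth projective variety with an ample class $H'$. Let $D \in H^{1,1}(Y',\RR)$ and choose $c$ so that $cH' \pm D$ are nef. Suppose that a test surface $S$ has a non-constant map to $Y'$. Then $\langle A,H' \rangle > 0$, and the \emph{slope} $\mu_{S}(D) = \langle A,D \rangle / \langle A,H' \rangle$ satisfies
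\begin{equation*}
|\mu_{S}(D)| \leq c \qquad \textrm{and} \qquad \| D - \mu_{S}(D)H' \|^{2} \leq 8c^{2} \langle H',H' \rangle.
\end{equation*}
\end{cor}

\begin{proof}
Since $H'$ is non-zero on $S$, Lemma \ref{hodgelem} (1) gives $\langle A,H' \rangle > 0$. The bound on the slope is clear. Now apply Lemma \ref{hodgelem} (3) to $u = D + cH'$ and $h = H'$, noting that $b \leq 2ca$ and $\langle u,h \rangle \leq 2c \langle h,h \rangle$.
\end{proof}

\subsection{Negligible classes}

Write $H^{2}(Y,\QQ) = \NS(Y)_{\QQ} \oplus H^{2}_{tr}(Y)$, where $H^{2}_{tr}(Y)$ is a sub-Hodge structure with no non-zero Hodge classes. The pointwise part of the next proof is a quantitative form of an argument with positive currents in \cite[Section 4]{djv13}.

\begin{lem} \label{negligiblelem}
Let $w \in H^{4}(X,\RR)$. In each case below there is a constant $c$ such that the inequality holds for all effective $2$-cycles $\Xi$ on $X$.
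\begin{enumerate}
\item If $w$ lies in the ideal generated by $H^{\geq 1}(Y)$, then
\begin{equation*}
|w \cdot \Xi| \leq c\, (A \cdot H \cdot \Xi)^{1/2} (A^{2} \cdot \Xi)^{1/2}.
\end{equation*}
\item If $w$ lies in the ideal generated by $H^{2}_{tr}(Y)$ and $H^{\geq 3}(Y)$, then
\begin{equation*}
|w \cdot \Xi| \leq c\, (H^{2} \cdot \Xi)^{1/2} (A^{2} \cdot \Xi)^{1/2}.
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality we may assume that $\Xi$ is an irreducible surface. Choose K\"ahler forms $\omega_{A}$ and $\omega_{H}$ in the classes $A$ and $H$. At a smooth point of $\Xi$ let $h_{1},h_{2} \geq 0$ be the eigenvalues of $\omega_{H}$ with respect to $\omega_{A}$. They are bounded independently of $\Xi$, and on $\Xi$ we have
\begin{equation*}
2\omega_{A} \wedge \omega_{H} = (h_{1}+h_{2})\omega_{A}^{2}, \qquad \qquad \omega_{H}^{2} = h_{1}h_{2}\omega_{A}^{2}.
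\end{equation*}
The restriction to $\Xi$ of a fixed form of positive degree on $Y$ has norm $O((h_{1}+h_{2})^{1/2})$. If the form has type $(p,q)$ with $p \geq 2$ or $q \geq 2$, its norm is $O((h_{1}h_{2})^{1/2})$. Integrating and applying Cauchy--Schwarz proves (1). It also proves (2), except for the terms $t^{1,1} \cdot v^{1,1}$ with $t \in H^{2}_{tr}(Y)$ and $v \in H^{2}(X,\RR)$.

For these terms, let $S$ be a resolution of $\Xi$. We may assume that $S \to Y$ is not constant. The map $t \mapsto A \cdot t \cdot S$ is a morphism of Hodge structures $H^{2}_{tr}(Y) \to \QQ(-1)$, so it vanishes. Thus $t^{1,1}$ has slope zero, and Corollary \ref{descentcor} gives $\|t^{1,1}\| = O(\langle H,H \rangle^{1/2})$. Writing $v^{1,1}$ as a difference of K\"ahler classes, we see from Lemma \ref{hodgelem} (1) that $\|v^{1,1}\|$ is bounded independently of $S$. The estimate follows.
\end{proof}

\subsection{Bundles} \label{bundlesection}

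From now on $G$ is connected reductive, $Z$ is a smooth projective $G$-variety, and $X = P \times^{G} Z$. Every line bundle on $Z$ has a positive power that is $G$-linearizable (\cite[Corollary 1.6]{git}). A linearized vector bundle $\cE$ on $Z$ induces a vector bundle $\cE_{X}$ on $X$. We let
\begin{equation*}
V(X) \subset N^{1}(X)
\end{equation*}
be the span of $\pi^{*}N^{1}(Y)$ and the classes $\cL_{X}$ for linearized line bundles $\cL$. It suffices to use finitely many very ample $\cL$. The space $V(X)$ contains an ample class, and we take $A \in V(X)$.

Fix a maximal torus $T \subset B$ and let $U$ be the unipotent radical of $B$. The positive roots are the weights of $T$ on the Lie algebra of $U$, and $2\rho$ is their sum. We write $\chi(\lambda)$ for the pairing of a character and a real cocharacter. We call $\lambda$ \emph{dominant} if $\beta(\lambda) \geq 0$ for every positive root $\beta$. A $B$-bundle $Q$ and a character $\chi$ give a line bundle $Q \times^{B} \CC_{\chi}$. Over a curve, the \emph{degree} of $Q$ is the cocharacter that pairs with each $\chi$ to give the degree of this line bundle.

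For a linearized line bundle $\cL$ and a $T$-fixed point $z \in Z$, let $\chi_{z}^{\cL}$ be the weight of $T$ on the fiber $\cL_{z}$. For a given $\cL$ only finitely many weights occur.

\begin{lem} \label{curvelem}
Let $\cL,\cM$ be linearized line bundles and let $\Gamma \subset Z$ be an irreducible $B$-stable curve. There is a character $\chi_{\Gamma}^{\cL,\cM}$ such that
\begin{equation*}
\cL \cdot \cM \cdot (Q \times^{B} \Gamma) = \chi_{\Gamma}^{\cL,\cM}(\deg Q)
\end{equation*}
for every $B$-bundle $Q$ over a smooth projective curve. It has the form $(\cL \cdot \Gamma) \chi_{z}^{\cM} + (\cM \cdot \Gamma) \chi_{z'}^{\cL}$ for some $T$-fixed points $z,z'$.
\end{lem}

\begin{proof}
The character is the equivariant integral of $c_{1}(\cL)c_{1}(\cM)$ over the normalization of $\Gamma$, which lies in $H^{2}_{B}(\mathrm{pt}) = H^{2}_{T}(\mathrm{pt})$. If $T$ acts trivially on $\Gamma$, the formula holds with any $z = z' \in \Gamma$. Otherwise the normalization is $\PP^{1}$, with two fixed points $z,z'$ of tangent weights $\tau,-\tau$. Localization gives $\chi_{z}^{\cL} - \chi_{z'}^{\cL} = (\cL \cdot \Gamma)\tau$, and similarly for $\cM$. It also shows that the integral is $(\chi_{z}^{\cL}\chi_{z}^{\cM} - \chi_{z'}^{\cL}\chi_{z'}^{\cM})/\tau$, which gives the formula.
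\end{proof}

We extend $\chi_{\Gamma}^{\cL,\cM}$ linearly to $B$-stable $1$-cycles. For effective $\Gamma$ its size is at most a constant times the degree of $\Gamma$.

\section{Reductions to a Borel Subgroup} \label{borelsection}

Let $q: Y' = P/B \to Y$ be the flag bundle, and let $L_{\chi}$ be the line bundle on $Y'$ associated to the $B$-bundle $P \to Y'$ and a character $\chi$. The relative anticanonical class of $q$ is $-L_{2\rho}$. Hence for some integer $m_{0}$ the class
\begin{equation*}
H' = m_{0}H - L_{2\rho}
\end{equation*}
is ample. Slopes of classes on $Y'$ will be taken with respect to $H'$.

\begin{defn}
A \emph{flagged surface} is a test surface $S$ whose map to $Y$ is not constant, together with a lift of this map to $Y'$. A sequence of flagged surfaces $S_{n}$ is \emph{slow} if $\langle H',H' \rangle$ tends to $0$ and $\langle A,H' \rangle$ has a finite limit. We call this limit the \emph{degree} of the sequence. The sequence \emph{represents} $\alpha$ if $\{S_{n}\} \to \alpha$.
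\end{defn}

Throughout this section we assume that $\pi_{*}\alpha = 0$ and that $\alpha = \lim \{S_{n}\}$ for test surfaces whose maps to $Y$ are not constant.

\begin{lem} \label{existencelem}
There is a slow sequence representing $\alpha$ whose degree is minimal among all such sequences. If $\alpha \cdot H = 0$, this degree is zero.
\end{lem}

\begin{proof}
Set $e = \dim G/B$ and let $v$ be the degree of $H'^{e}$ on a fiber of $q$. Cut $S_{n} \times_{Y} Y'$ by $e$ general members of a very ample multiple of $H'$. Since its image in $Y'$ has dimension at least $e+1$, the Bertini theorems show that the result is a smooth irreducible surface. It is a flagged cover of $S_{n}$, and on it
\begin{equation*}
\langle H',H' \rangle = \frac{1}{v} q_{*}(H'^{e+2}) \cdot \{S_{n}\}, \qquad \langle A,H' \rangle = \frac{1}{v} q_{*}(H'^{e+1}) \cdot A \cdot \{S_{n}\}.
\end{equation*}
The first number tends to $0$ since $\pi_{*}\alpha = 0$. The second converges, and it is at most a constant times $A \cdot H \cdot \{S_{n}\}$. So we have a slow sequence, of degree zero if $\alpha \cdot H = 0$. Degrees are non-negative, and a diagonal argument shows that their infimum is attained.
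\end{proof}

We next improve a slow sequence one simple root at a time. This follows the pattern of Harder's treatment of Borel reductions over curves \cite{harder68}. The rank two step uses Riemann--Roch for symmetric powers, as in Bogomolov's instability theorem \cite{bogomolov79}.

\begin{lem} \label{rootlem}
Let $S_{n}$ be a slow sequence of minimal degree representing $\alpha$. Then $\liminf \langle A,L_{\beta} \rangle \geq 0$ for every simple root $\beta$.
\end{lem}

\begin{proof}
Let $d$ be the degree of the sequence. Suppose that $\langle A,L_{\beta} \rangle \to -b < 0$ along a subsequence, and pass to this subsequence. Since $cH' \pm L_{\beta}$ are nef for some $c$, we have $d>0$ and $\langle L_{\beta},L_{\beta} \rangle \to 0$. Choose positive rational numbers $\delta = \delta_{n} \to 0$ with
\begin{equation*}
\langle H',H' \rangle \leq \delta^{4} \qquad \textrm{and} \qquad |\langle L_{\beta},L_{\beta} \rangle| \leq \delta^{4}.
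\end{equation*}
On $S = S_{n}$ consider the big and nef $\QQ$-divisor $M = A + \delta^{-1}H'$. It satisfies $\langle M,M \rangle \geq 1$ and $\langle M,M \rangle = O(\delta^{-1})$.

Let $G_{\beta} \supset B$ be the minimal parabolic subgroup associated to $\beta$ and set $Y_{\beta} = P/G_{\beta}$. The $\PP^{1}$-fibration $Y' \to Y_{\beta}$ has relative tangent bundle $-L_{\beta}$. Since $2\rho - \beta$ extends to a character of $G_{\beta}$, the class $N = H' + L_{\beta}$ is a pullback from $Y_{\beta}$. Define
\begin{equation*}
R = S \times_{Y_{\beta}} Y',
\end{equation*}
with projections $p: R \to S$ and $r: R \to Y'$. If $\Theta$ is the relative tangent bundle of $p$, then $r^{*}H' = p^{*}N + \Theta$.

We claim that $|m\Theta + m\delta^{2}p^{*}M|$ is non-empty for some $m>0$. The given map $S \to Y'$ defines a section of $p$. Thus $R = \PP(\cE)$, where $\cE$ is an extension of two line bundles whose difference is $\pm L_{\beta}$. The bundle
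\begin{equation*}
\cE_{m} = p_{*}\cO(m\Theta) = \mathrm{Sym}^{2m}\cE \otimes (\det \cE)^{-m}
\end{equation*}
is self-dual and has a filtration with quotients $jL_{\beta}$ for $|j| \leq m$. For $S$ fixed and $m$ divisible, Riemann--Roch gives
\begin{equation*}
\chi(S,\cE_{m}(m\delta^{2}M)) = m^{3} \left( \tfrac{1}{3}L_{\beta}^{2} + \delta^{4}M^{2} \right) + O(m^{2}).
\end{equation*}
This is positive for large $m$, so $h^{0}$ or $h^{2}$ is non-zero. In the second case Serre duality gives a non-zero section of $\cE_{m}(K_{S} - m\delta^{2}M)$. Since $2m\delta^{2}M - K_{S}$ is effective for large $m$, we again find that $h^{0} \neq 0$. This proves the claim.

Let $\Delta$ be a member of this linear system. It has degree $2m$ over $S$. Since $p_{*}(\Theta^{2}) = 0$, we have
\begin{equation*}
\Delta \cdot r^{*}H' \cdot p^{*}M = 2m (N \cdot M + \delta^{2}M^{2}).
\end{equation*}
Every component of $\Delta$ contributes a non-negative amount to the left side. Therefore some component dominating $S$ contributes at most $N \cdot M + \delta^{2}M^{2}$ times its degree over $S$. Let $S'$ be a resolution of this component, flagged by $r$. On $S'$ write $u = r^{*}H'$, and let $h$ be the pullback of $H'$ through $S$. Dividing by $A^{2} \cdot S'$, we obtain
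\begin{align*}
\langle A,u \rangle + \delta^{-1} \langle u,h \rangle & \leq \langle A,N \rangle + \delta^{-1}\langle N,h \rangle + \delta^{2}\langle M,M \rangle \\
& = d - b + o(1),
\end{align*}
where we used $\langle N,h \rangle = O(\delta^{4})$.

Both terms on the left are non-negative. Thus $\limsup \langle A,u \rangle \leq d-b$ and $\langle u,h \rangle \to 0$. Since $\langle A,h \rangle \to d > 0$, Lemma \ref{hodgelem} (3) shows that $\langle u,u \rangle \to 0$. A subsequence of the surfaces $S'$ is therefore a slow sequence of degree at most $d-b$ representing $\alpha$. This contradicts minimality.
\end{proof}

For a slow sequence, define the real cocharacter $\lambda_{n}$ by $\chi(\lambda_{n}) = \mu_{S_{n}}(L_{\chi})$. The $\lambda_{n}$ are bounded by Corollary \ref{descentcor}.

\begin{cor} \label{dominantcor}
There are a slow sequence representing $\alpha$ and a dominant real cocharacter $\lambda$ such that
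\begin{equation*}
\| L_{\chi} - \chi(\lambda)H' \| \to 0 \qquad \textrm{for every } \chi.
\end{equation*}
If the degree of the sequence is positive then $\lambda_{n} \to \lambda$. If $\alpha \cdot H = 0$ then the degree is zero.
\end{cor}

\begin{proof}
Take the sequence of Lemma \ref{existencelem}. If its degree is zero, Lemma \ref{hodgelem} (1) shows that $\|L_{\chi}\| \to 0$, and we set $\lambda = 0$. Otherwise pass to a subsequence for which $\lambda_{n}$ has a limit $\lambda$. It is dominant by Lemma \ref{rootlem}, and Corollary \ref{descentcor} gives the estimate.
\end{proof}

\section{Products of Divisors} \label{divisorsection}

Let $\mathcal{K} \subset N_{2}(X)$ be the closed cone generated by the two kinds of surfaces listed in Theorem \ref{mainthrm}. Let $\mathcal{K}_{0} \subset \mathcal{K}$ be the closed cone generated by the surfaces in a fiber. In this section we find a class in $\mathcal{K}$ that agrees with $\alpha$ on products of divisors in $V(X)$.

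We begin with the case in which the torus bundle is exactly a pullback from $\PP^{2}$. We use the following theorem of \cite{hirschowitz84} and \cite{fmss95}: if a connected solvable linear algebraic group acts on a projective variety, then every effective cycle is rationally equivalent to an effective sum of stable subvarieties.

\begin{lem} \label{planelem}
Let $S$ be a smooth projective surface with a morphism to $\PP^{2}$, and let $h$ be the pullback of $\cO(1)$. Let $\eta$ be a dominant integral cocharacter, and let $Q$ be a $B$-bundle on $S$ such that $Q/U$ is the $T$-bundle induced from $h$ by $\eta$. Suppose that $\sigma$ is a section of $Q \times^{B} Z$.

Then there are an effective $2$-cycle $\Sigma$ on $Z$, an effective $B$-stable $1$-cycle $\Gamma$ on $Z$, and $T$-fixed points $z_{1},\ldots,z_{k}$ with $k = h^{2}$, such that
\begin{align*}
\sigma^{*}\cL \cdot \sigma^{*}\cM & = \cL \cdot \cM \cdot \Sigma + \chi_{\Gamma}^{\cL,\cM}(\eta) + \sum_{i=1}^{k} \chi_{z_{i}}^{\cL}(\eta)\chi_{z_{i}}^{\cM}(\eta), \\
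\sigma^{*}\cL \cdot h & = \cL \cdot \Gamma + \sum_{i=1}^{k} \chi_{z_{i}}^{\cL}(\eta)
\end{align*}
for all linearized line bundles $\cL,\cM$.
\end{lem}

\begin{proof}
Choose an integral cocharacter $\nu$ that is positive on all positive roots. Conjugating the transition functions of $Q$ by $\nu(t)$ gives a $B$-bundle on $S \times \mathbb{A}^{1}$. It is isomorphic to $Q$ for $t \neq 0$ and is induced from $Q/U$ for $t = 0$. Specializing the section $\sigma$ to $t=0$, we obtain an effective $2$-cycle on $(Q/U) \times^{T} Z = S \times_{\PP^{2}} W$, where
\begin{equation*}
W = \left( (\CC^{3} \setminus 0) \times Z \right) / \left( (x,z) \sim (tx,\eta(t)z) \right).
\end{equation*}
Push this cycle forward to $W$. Its degrees against $\cL \cdot \cM$, $\cL \cdot h$, and $h^{2}$ are those of $\sigma$.

For each positive root $\beta$ choose a root vector $e_{\beta}$. Let $\mathfrak{B}$ be the set of maps $b: \CC^{3} \to B$ of the form
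\begin{equation*}
b(x) = t_{0} \exp \Big( \sum_{\beta} f_{\beta}(x) e_{\beta} \Big),
\end{equation*}
where $t_{0} \in T$ and $f_{\beta}$ is a homogeneous polynomial of degree $\beta(\eta)$. This is a connected solvable linear algebraic group. Since $b(tx) = \eta(t)b(x)\eta(t)^{-1}$, it acts on $W$ by $(x,z) \mapsto (x,b(x)z)$. Since $\eta$ is dominant, evaluation at any $x \neq 0$ maps $\mathfrak{B}$ onto $B$. The upper triangular group $B_{3} \subset GL_{3}$ acts on $W$ through the coordinate $x$ and normalizes $\mathfrak{B}$. We may therefore replace our cycle by an effective sum of surfaces stable under $\mathfrak{B} \rtimes B_{3}$.

The image $\Pi \subset \PP^{2}$ of such a surface is a point, a line, or the plane. The group $B_{3}$ has a dense orbit in the punctured cone $\widehat{\Pi}$ over $\Pi$. Hence the surface is the image of $\widehat{\Pi} \times Z_{1}$ for a subvariety $Z_{1} \subset Z$ of dimension $2 - \dim \Pi$. Stability under $\mathfrak{B}$ shows that $Z_{1}$ is $B$-stable. We let $\Sigma$, $\Gamma$, and $\sum z_{i}$ be the sums, with multiplicity, of the $Z_{1}$ of dimensions $2$, $1$, and $0$. The formulas follow, using Lemma \ref{curvelem} for the surfaces over the line.
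\end{proof}

\begin{prop} \label{divisorprop}
Let $\alpha \in \Eff_{2}(X)$ satisfy $\pi_{*}\alpha = 0$. There is a class $\alpha' \in \mathcal{K}$ such that
\begin{equation*}
\alpha \cdot D_{1} \cdot D_{2} = \alpha' \cdot D_{1} \cdot D_{2} \qquad \textrm{for all } D_{1},D_{2} \in V(X).
\end{equation*}
If $\alpha \cdot H = 0$ we may take $\alpha' \in \mathcal{K}_{0}$.
\end{prop}

\begin{proof}
Both conditions on $\alpha$ define faces, so we may assume that $\alpha$ is extremal and that $\alpha = \lim \{S_{n}\}$. If infinitely many $S_{n}$ map to points of $Y$, then $\alpha \in \mathcal{K}_{0}$. Otherwise we replace the $S_{n}$ by the sequence of Corollary \ref{dominantcor}, with its dominant cocharacter $\lambda$.

The dominant cocharacters form a rational polyhedral cone with non-empty interior. Thus we can write $\lambda = \sum a_{i}\nu_{i}$, where $a_{i} \geq 0$ and the $\nu_{i}$ are dominant integral cocharacters forming a basis over $\QQ$. Let $L_{i}$ be the $\QQ$-line bundles on $Y'$ associated to the dual basis, so that $\|L_{i} - a_{i}H'\| \to 0$. Fix finitely many very ample linearized line bundles that span $V(X)$ together with $N^{1}(Y)$. The letters $\cL,\cM$ will range over this set.

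Fix a rational number $0 < \epsilon < 1$. We work on $S = S_{n}$, with $n$ sufficiently large in terms of $\epsilon$. All implied constants below are independent of $\epsilon$ and $n$.

We first choose a modification of the torus bundle. Pick rational numbers $a_{i}'$ with $a_{i} < a_{i}' < a_{i} + \epsilon$ and set
\begin{equation*}
\lambda' = \sum a_{i}'\nu_{i}, \qquad F = H' + \epsilon A, \qquad N_{i} = a_{i}'F - L_{i}.
\end{equation*}
Then $\lambda'$ is dominant and $\langle F,F \rangle = O(\epsilon)$. Since
\begin{equation*}
N_{i} = (a_{i}'-a_{i})H' + \left( a_{i}'\epsilon A - (L_{i} - a_{i}H') \right),
\end{equation*}
we have $\|N_{i}\| = O(\epsilon)$, and $N_{i}$ is big by Lemma \ref{hodgelem} (2).

A multiple of $F$ is basepoint free, and three general sections define a morphism $S \to \PP^{2}$. We pull back by the map that raises the coordinates of $\PP^{2}$ to a divisible power. After replacing $S$ by a cover, this gives $F \sim_{\QQ} \kappa h$, where $h$ is the pullback of $\cO(1)$ under a morphism to $\PP^{2}$, the number $\kappa>0$ is rational, and $\eta = \kappa\lambda'$ is integral. After a further cover, each $N_{i}$ is represented by an effective integral divisor, which we also call $N_{i}$.

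Let $Q$ be the $B$-bundle on $S$ pulled back from $Y'$. We regard $T$-bundles as elements of $\mathrm{Hom}(\CC^{*},T) \otimes \Pic(S)$. Up to torsion we have $Q/U = \sum \nu_{i} \otimes L_{i}$, so after one more cover
\begin{equation} \label{toruseq}
Q/U + \sum \nu_{i} \otimes N_{i} = \eta \otimes h.
\end{equation}

We next modify $Q$ itself. The map $S \to X$ is a section $\sigma$ of $Q \times^{B} Z$. On a suitable Zariski open cover, $Q$ has transition functions $b_{jk}$, the divisor $N_{i}$ has local equations $s_{ij}$, and $\sigma$ is given by maps $z_{j}$ to $Z$ with $z_{j} = b_{jk}z_{k}$. Define
\begin{equation*}
t_{j} = \prod_{i} \nu_{i}(s_{ij}), \qquad b_{jk}' = t_{j}b_{jk}t_{k}^{-1}, \qquad z_{j}' = t_{j}z_{j}.
\end{equation*}
The function $t_{j}t_{k}^{-1}$ is regular with values in $T$. The function $t_{j}b_{jk}t_{j}^{-1}$ is regular with values in $B$, because the $\nu_{i}$ are dominant. So the $b_{jk}'$ define a $B$-bundle $Q'$, and $Q'/U = \eta \otimes h$ by \eqref{toruseq}. The $z_{j}'$ define a rational section $\sigma'$ of $Q' \times^{B} Z$, which we make regular by blowing up $S$.

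We claim that
\begin{equation} \label{closeeq}
\begin{split}
\langle \sigma'^{*}\cL, \sigma'^{*}\cM \rangle & = \langle \sigma^{*}\cL, \sigma^{*}\cM \rangle + O(\epsilon), \\
\langle \sigma'^{*}\cL, F \rangle & = \langle \sigma^{*}\cL, H' \rangle + O(\epsilon).
\end{split}
\end{equation}
Set $N = \sum N_{i}$ and embed $Z$ by $\cL$. The matrices of $t_{j}^{\pm 1}$ on $H^{0}(Z,\cL)$ have poles bounded by $cN$, where $c$ depends only on $\cL$ and the $\nu_{i}$. Comparing homogeneous coordinates of $z_{j}$ and $z_{j}'$, we find that
\begin{equation*}
\sigma'^{*}\cL - \sigma^{*}\cL \sim E_{\cL} \qquad \textrm{with } -cN \leq E_{\cL} \leq cN.
\end{equation*}
For every nef class $u$, Lemma \ref{hodgelem} now gives
\begin{equation} \label{smalleq}
|\langle E_{\cL},u \rangle| \leq c \langle N,u \rangle = O(\epsilon) \langle A,u \rangle.
\end{equation}
The line bundle $\sigma'^{*}\cL$ is a quotient of $Q' \times^{B} H^{0}(Z,\cL)$. This vector bundle is filtered by line bundles of classes $\chi(\lambda')F$, where $\chi$ runs over the weights of $H^{0}(Z,\cL)$. Hence $\sigma'^{*}\cL + c'F$ is nef for a constant $c'$ independent of $\epsilon$ and $n$. Its pairing with $A$ is bounded by \eqref{smalleq}. So $\sigma'^{*}\cL$ is a difference of two nef classes with bounded pairing against $A$. The same is true of $\sigma^{*}\cL$, which comes from $X$. The claim follows by applying \eqref{smalleq} to the two differences
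\begin{equation*}
\langle E_{\cL},\sigma'^{*}\cM \rangle + \langle \sigma^{*}\cL,E_{\cM} \rangle \qquad \textrm{and} \qquad \langle E_{\cL},F \rangle + \epsilon \langle \sigma^{*}\cL,A \rangle.
\end{equation*}

Now apply Lemma \ref{planelem} to $\sigma'$. Divide the resulting cycles by $A^{2} \cdot S$ and multiply $\Gamma$ by $\kappa$. The number $k$ of fixed points satisfies $\kappa^{2}k/(A^{2} \cdot S) = \langle F,F \rangle = O(\epsilon)$. Since $\eta = \kappa \lambda'$ and $\lambda'$ is bounded, the fixed points contribute only $O(\epsilon)$ to the left sides of \eqref{closeeq}. We conclude that
\begin{equation} \label{pieceseq}
\begin{split}
\langle \cL_{X},\cM_{X} \rangle & = \cL \cdot \cM \cdot \Sigma + \chi_{\Gamma}^{\cL,\cM}(\lambda') + O(\epsilon), \\
\langle \cL_{X},H' \rangle & = \cL \cdot \Gamma + O(\epsilon).
\end{split}
\end{equation}
In particular $\Gamma$ has bounded degree. If the slow sequence has positive degree, then $\lambda' - \lambda_{n} = O(\epsilon)$. If it has degree zero, then $\Gamma$ has degree $O(\epsilon)$ and $\lambda' - \lambda_{n}$ is bounded. In either case Lemma \ref{curvelem} allows us to replace $\lambda'$ by $\lambda_{n}$ in \eqref{pieceseq}.

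Finally we rebuild these pieces in $X$. Let $C \subset S$ be a general member of a basepoint free multiple of $A$. It maps to $Y'$, and $D \cdot C = \mu_{S}(D) (H' \cdot C)$ for every $D \in N^{1}(Y')$. Place $\Sigma$ in a fiber of $\pi$ and define
\begin{equation*}
\Xi_{\epsilon} = [\Sigma] + \frac{1}{H' \cdot C} [P_{C} \times^{B} \Gamma] \in \mathcal{K}.
\end{equation*}
The bundle $P_{C}$ has degree $(H' \cdot C)\lambda_{n}$. Lemma \ref{curvelem} and \eqref{pieceseq} give
\begin{equation*}
\cL_{X} \cdot \cM_{X} \cdot \Xi_{\epsilon} = \langle \cL_{X},\cM_{X} \rangle + O(\epsilon).
\end{equation*}
For a fixed $D \in N^{1}(Y)$, equation \eqref{pieceseq} and Corollary \ref{descentcor} give
\begin{equation*}
\cL_{X} \cdot D \cdot \Xi_{\epsilon} = \mu_{S}(D) (\cL \cdot \Gamma) = \langle \cL_{X},D \rangle + O(\epsilon).
\end{equation*}
A product of two classes from $Y$ vanishes on both $\Xi_{\epsilon}$ and $\alpha$. Thus
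\begin{equation*}
\lim_{\epsilon \to 0} \Xi_{\epsilon} \cdot D_{1} \cdot D_{2} = \alpha \cdot D_{1} \cdot D_{2} \qquad \textrm{for all } D_{1},D_{2} \in V(X).
\end{equation*}
Since $A \in V(X)$, the classes $\Xi_{\epsilon}$ have bounded degree. We let $\alpha'$ be a limit point as $\epsilon \to 0$.

If $\alpha \cdot H = 0$, then $\Gamma$ has degree $O(\epsilon)$. We may then omit the second term of $\Xi_{\epsilon}$, and so obtain $\alpha' \in \mathcal{K}_{0}$.
\end{proof}

\section{Arbitrary Classes of Codimension Two} \label{finalsection}

It remains to compare $\alpha$ and $\alpha'$ on all of $N^{2}(X)$. The next example explains the role of $H^{1}(Y) \otimes H^{3}(Z)$.

\begin{exmple}
Let $E$ be an elliptic curve, let $Y = Z = E \times \PP^{1}$, and let $G$ be trivial. The product of the diagonal of $E \times E$ with $\mathrm{pt} \times \PP^{1}$ is a surface in $Y \times Z$ contracted by the projection to $Y$. It pairs non-trivially with $H^{1}(Y) \otimes H^{3}(Z)$, while products of curves and surfaces in a fiber do not. So without its hypothesis, the list of generators in Theorem \ref{mainthrm} is incomplete.
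\end{exmple}

Since $G$ is connected, the local systems $R^{j}\pi_{*}\QQ$ are trivial. By \cite{deligne68} the restriction $H^{*}(X,\QQ) \to H^{*}(Z,\QQ)$ is surjective. Choose a splitting $s$ that is a morphism of Hodge structures and sends $\NS(Z)_{\QQ}$ into $V(X)$. By the Leray--Hirsch theorem, $a \otimes b \mapsto \pi^{*}a \cup s(b)$ is an isomorphism of Hodge structures
\begin{equation*}
H^{*}(Y,\QQ) \otimes H^{*}(Z,\QQ) \cong H^{*}(X,\QQ).
\end{equation*}
Let $I \subset H^{4}(X,\QQ)$ be the degree four part of the ideal generated by $H^{2}_{tr}(Y)$ and $H^{\geq 3}(Y)$.

\begin{prop} \label{generalprop}
Let $\alpha \in \Eff_{2}(X)$ satisfy $\pi_{*}\alpha = 0$. The class $\alpha'$ in Proposition \ref{divisorprop} can be chosen with the following additional property. For every algebraic class $w \in H^{4}(X,\QQ)$ there is an algebraic class $w_{1} \in (H^{1}(Y) \otimes H^{3}(Z)) \oplus I$ such that
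\begin{equation*}
w \cdot (\alpha - \alpha') = w_{1} \cdot (\alpha - \alpha').
\end{equation*}
\end{prop}

\begin{proof}
By \cite{graham08}, for a connected reductive group the forgetful map from the Grothendieck group of equivariant coherent sheaves to that of all coherent sheaves is surjective after tensoring with $\QQ$. Since $Z$ is smooth and has an ample linearized line bundle, equivariant coherent sheaves have finite equivariant locally free resolutions. Thus there are linearized vector bundles $\cE_{1},\ldots,\cE_{m}$ whose classes $\ch_{2}(\cE_{i})$ span the algebraic part of $H^{4}(Z,\QQ)$.

Let $Z^{\sharp}$ be the fiber product over $Z$ of the complete flag bundles of the $\cE_{i}$. Set $X^{\sharp} = P \times^{G} Z^{\sharp}$, with its smooth projection $\phi: X^{\sharp} \to X$. Intersecting $\phi^{*}\alpha$ with a power of an ample class and rescaling, we obtain $\alpha^{\sharp} \in \Eff_{2}(X^{\sharp})$ with $\phi_{*}\alpha^{\sharp} = \alpha$. If $\alpha \cdot H = 0$ then also $\alpha^{\sharp} \cdot H = 0$.

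Apply Proposition \ref{divisorprop} to $\alpha^{\sharp}$, and let $\alpha'$ be the pushforward of the resulting class. It lies in $\mathcal{K}$, and in $\mathcal{K}_{0}$ if $\alpha \cdot H = 0$. We have $\phi^{*}V(X) \subset V(X^{\sharp})$, and each $\phi^{*}\ch_{2}(\cE_{i,X})$ is a combination of squares of classes in $V(X^{\sharp})$. So $\alpha - \alpha'$ vanishes on products of two classes in $V(X)$ and on every $\ch_{2}(\cE_{i,X})$.

Given $w$, subtract a combination of the $\ch_{2}(\cE_{i,X})$ to remove its component in $H^{0}(Y) \otimes H^{4}(Z)$. The component of the result in $\NS(Y)_{\QQ} \otimes H^{2}(Z)$ is a Hodge class, so it lies in $\NS(Y)_{\QQ} \otimes \NS(Z)_{\QQ}$. It is therefore a sum of products of classes in $V(X)$. Subtracting it leaves the required class $w_{1}$.
\end{proof}

When $w$ is algebraic, the inequalities of Lemma \ref{negligiblelem} extend by continuity to all of $\Eff_{2}(X)$.

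\begin{proof}[Proof of Theorem \ref{mainthrm}]
Take $\alpha' \in \mathcal{K}$ as in Proposition \ref{generalprop}. For any algebraic $w$, the component of $w_{1}$ in $H^{1}(Y) \otimes H^{3}(Z)$ is a Hodge class, and so it vanishes. Thus $w_{1} \in I$. Since $\alpha \cdot H^{2} = \alpha' \cdot H^{2} = 0$, Lemma \ref{negligiblelem} (2) gives $w_{1} \cdot \alpha = w_{1} \cdot \alpha' = 0$. Hence $\alpha = \alpha'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{verticalthrm}]
Take $\alpha' \in \mathcal{K}_{0}$ as in Proposition \ref{generalprop}. Both $\alpha$ and $\alpha'$ vanish on $A \cdot H$. By Lemma \ref{negligiblelem} (1) they vanish on every $w_{1}$, so $\alpha = \alpha'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{isotrivialcor}]
By \cite{fg65}, a smooth proper family with isomorphic fibers is analytically locally trivial. Let $L$ be an ample line bundle on $X$ and let $L_{0}$ be its restriction to a fiber $Z$. Since $b_{1}(Z)=0$, the group $\Pic(Z)$ is discrete, so the family of polarized varieties is also locally trivial. Thus the scheme $P$ of isomorphisms $Z \to X_{y}$ pulling $L$ back to $L_{0}$ is a principal bundle under the linear algebraic group $\Aut(Z,L_{0})$. The identity component of this group is $G = \Aut^{0}(Z)$.

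Let $\widetilde{Y}$ be a connected component of the finite \'etale cover $P/G \to Y$. Then $X \times_{Y} \widetilde{Y} \to \widetilde{Y}$ satisfies the hypotheses of Theorem \ref{mainthrm}. Apply the theorem to the pullback of $\alpha$, and push the resulting cycles forward to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{albanesethrm}]
If the Albanese image is a point, Theorem \ref{mainthrm} applies. Otherwise let $Y_{0}$ be its normalization. Then $H^{1}(Y)$ is pulled back from the smooth curve $Y_{0}$. Let $F$ be the class of a fiber of $Y \to Y_{0}$. We take $G$ trivial and use the K\"unneth splitting. As before we may assume that $\alpha = \lim \{S_{n}\}$.

First suppose that $\alpha \cdot A \cdot F = 0$. The class $\alpha'$ of Proposition \ref{generalprop} also satisfies $\alpha' \cdot A \cdot F = 0$. Given $w_{1}$, we bound its component in $H^{1}(Y) \otimes H^{3}(Z)$ by Lemma \ref{negligiblelem} (1) for the map $X \to Y_{0}$, and its component in $I$ by Lemma \ref{negligiblelem} (2). The sum of these bounds extends to $\Eff_{2}(X)$ and shows that $w_{1}$ vanishes on $\alpha$ and $\alpha'$. Thus $\alpha = \alpha'$.

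Now suppose that $\alpha \cdot A \cdot F > 0$. For large $n$ the surface $S = S_{n}$ is flat over $Y_{0}$, and the slope $\mu_{S}(F)$ with respect to $H$ is bounded away from zero. Let $C \subset S$ be a general member of a basepoint free multiple of $A$. Map $S \times_{Y_{0}} C$ to $Y \times Z$, using $C$ for the first coordinate and $S$ for the second. Let $\Xi_{n}$ be the pushforward of its fundamental cycle, divided by $(F \cdot C)(A^{2} \cdot S)$. This is an effective cycle contracted by $\pi$.

The fiber product is finite and flat of degree $F \cdot C$ over $S$. Hence $\Xi_{n}$ and $\{S_{n}\}$ agree on all classes pulled back from $Y_{0} \times Z$. These include $H^{4}(Z)$ and $H^{1}(Y) \otimes H^{3}(Z)$. For $D \in N^{1}(Y)$ and $u \in N^{1}(Z)$, Corollary \ref{descentcor} applied to $D$ and $F$ gives
\begin{equation*}
D \cdot u \cdot \Xi_{n} = \frac{\mu_{S}(D)}{\mu_{S}(F)} \langle F,u \rangle = \langle D,u \rangle + o(1).
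\end{equation*}
By Lemma \ref{negligiblelem} (2), a class in $I$ vanishes on $\Xi_{n}$ and its normalized degree on $S_{n}$ tends to zero. Every algebraic class in $H^{4}(X,\QQ)$ is a sum of classes of these three kinds. Therefore $\Xi_{n} \to \alpha$.
\end{proof}

\end{document}
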